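\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Pic}{\operatorname{Pic}}
\begin{document}

\title{Disintegrated differential equations on nonisotrivial curves of every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dupuy and Freitag that there are nonisotrivial curves carrying global Kodaira-Spencer forms which define strictly disintegrated strongly minimal sets. Subtracting a transcendental constant from the form reduces the problem to an autonomous one. The proof uses only classical algebraic geometry, and it gives explicit examples over $\CC(t)$ in every genus $g\geq 2$.
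\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Algebraic relations among solutions of differential equations are governed by the strongly minimal sets of differentially closed fields. The geometrically trivial ones are the least understood, and even examples take work to find. Rosenlicht \cite{Rl} gave some on the line. Hrushovski and Itai \cite{HI} gave many on curves of higher genus defined over the constants. For nonisotrivial curves, Rosen \cite{Ro} replaced differential forms by what are now called Kodaira-Spencer forms (KS-forms), and asked whether the analogous examples exist.

Dupuy and Freitag \cite[\S6.8]{DF} answer this question with curves of genus $3$, $5$ and $7$, the first being the generic Picard curve. Their curves have simple Jacobian and Kodaira-Spencer rank strictly between $0$ and $g$. We prove their theorem in the following stronger form. The terminology is recalled in Section~\ref{S:background}.

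\begin{theorem}\label{T:main}
Let $K$ be the algebraic closure of a finitely generated extension of $\CC$, with a $\CC$-linear derivation $\delta$.
\begin{enumerate}
\item Let $C/K$ be a curve of genus $g\geq2$ with simple Jacobian and Kodaira-Spencer rank less than $g$. Then $C$ has a global KS-form $\xi$ such that the class $[\xi]$ is new and $(C,\xi)^\sharp$ is strongly minimal and strictly disintegrated over $K$.
\item For every $g\geq 2$ there is a nonisotrivial such curve over $(\CC(t)^{\alg},d/dt)$, of Kodaira-Spencer rank one. The generic Picard curve also satisfies the hypotheses of \textup{(1)}.
\end{enumerate}
\end{theorem}

The examples are explicit. If $f\in\QQ[x]$ is squarefree of degree $2g\geq4$ and $c\in\CC$ is transcendental, then any distinct nonconstant solutions of
\begin{equation}\label{E:example}
(x-t)\,(x')^2=c^2f(x)
\end{equation}
are algebraically independent over $\CC(t)$.

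\subsection{The method and earlier work}
In \cite{DF}, disintegration is deduced from the Zilber trichotomy, binding groups, elimination of imaginaries and the finiteness theorem of Freitag and Moosa \cite{FM}. The curves come from special families of Jacobians with extra endomorphisms. We use none of these results, and no result of \cite{DF}.

Instead we take a global KS-form $\eta$ and study the equation $\eta=c$ for a transcendental constant $c$. A relation among solutions is a polynomial in $c$. Its leading coefficient is a relation among solutions of an autonomous equation, so it vanishes only along diagonals of $C^n$. A sum of diagonals does not move when $g\geq2$, so the original relation was also a diagonal. For the curves we move one branch point of a hyperelliptic curve. A single formula then gives both the rank and the simplicity of the Jacobian.

The autonomous statement is a case of \cite[Proposition 2.1]{HI}, and Appendix~\ref{S:autonomous} proves it in full. That proof combines the Lie derivative argument of Ax \cite{Ax} and Rosenlicht \cite{Rl} with the use of Jacobians by Noordman, van der Put and Top \cite[\S3]{NPT}. Taking leading terms is a familiar way to study invariant hypersurfaces, and Jaoui \cite{Ja} uses specialization in families to prove orthogonality to the constants. The hyperelliptic family is a standard one, and the simplicity of its Jacobian also follows from its monodromy \cite[Chapter 10]{KS}.

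Section~\ref{S:complements} treats the two other questions considered in \cite{DF}, on Jacobians and on Manin kernels. It is not needed for Theorem~\ref{T:main}.

\section{Notation and background}\label{S:background}

Fields have characteristic zero, and curves are smooth, projective and connected. In this section $(k,\delta)$ is an algebraically closed differential field.

\subsection{Kodaira-Spencer forms}
Let $X/k$ be a smooth variety. The $\OO_X$-module $\Omega^\tau_X$ of \emph{KS-forms} is generated by $1$ and symbols $d^\tau h$ for $h\in\OO_X$. The relations say that $d^\tau$ is a derivation and that $d^\tau a=\delta(a)\cdot1$ for $a\in k$. Sending $1\mapsto0$ and $d^\tau h\mapsto dh$ gives an exact sequence
\begin{equation}\label{E:sequence}
0\to\OO_X\to\Omega^\tau_X\to\Omega^1_X\to0 .
\end{equation}
Its connecting map $\theta\colon H^0(X,\Omega^1)\to H^1(X,\OO)$ is cup product with the Kodaira-Spencer class \cite[Proposition 1.3]{Bu}, and $\rk\theta$ is the \emph{Kodaira-Spencer rank}. A regular $1$-form lifts to a global KS-form exactly when it lies in $\ker\theta$. If $X$ is defined over the constants, then \eqref{E:sequence} splits and $\theta=0$.

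On a curve $C$ with a local (\'etale) coordinate $z$, a KS-form is $\eta=u\,d^\tau z+b$ with $u,b$ regular. Its image in $\Omega^1_C$ is $u\,dz$. Its value at a point $x$ of $C$ over a differential extension of $k$ is
\[
\eta(x)=u(x)\,\delta(z(x))+b(x).
\]
We write $(C,\eta)^\sharp$ for the set of solutions of $\eta(x)=0$. The class $[\eta]$ is \emph{new} if no multiple of $\eta$ by a nonzero rational function is the pullback of a rational KS-form along a map of curves $C\to C'$ of degree at least two.

\subsection{The Gauss-Manin connection}\label{S:GM}
Let $H$ be the space of differentials of the second kind on $C$ modulo exact ones, and let $F=H^0(C,\Omega^1)\subset H$. Fix $x\in k(C)\setminus k$ and extend $\delta$ to $k(C)$ by $\delta x=0$. The Gauss-Manin connection on $H$ is given by $\nabla(h\,dx)=\delta(h)\,dx$ \cite{Ma}. We use two standard facts.
\begin{enumerate}
\item The map $F\to H/F\cong H^1(C,\OO)$ induced by $\nabla$ is $\pm\theta$ \cite[1.4.1.7]{Ka}.
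\item If the Jacobian is isogenous to $A_1\times A_2$, then by functoriality $H=H_1\oplus H_2$ and $F=F_1\oplus F_2$, where $H_i$ is $\nabla$-stable, $F_i\subset H_i$ and $\dim F_i=\dim A_i$.
\end{enumerate}

\subsection{Model theory}
Points $x_1,\dots,x_n$ of a curve are \emph{independent} over a field if they generate an extension of transcendence degree $n$. An equation is \emph{strictly disintegrated over $K$} if any distinct solutions, in any differential extension of $K$, are independent over $K$. In particular it has no solutions algebraic over $K$, and it is geometrically trivial. We need model theory only to interpret the words ``strongly minimal'', and quantifier elimination suffices for that.

\section{A criterion for strict disintegration}\label{S:criterion}

Throughout this section $C$ is a curve of genus $g\geq2$ over an algebraically closed field $k$. Let $\Conf_n$ be the complement in $C^n$ of the diagonals $\Delta_{ij}=\{x_i=x_j\}$.

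\begin{lemma}\label{L:rigid}
Every regular function on $\Conf_n$ lies in $k$.
\end{lemma}

\begin{proof}
Let $T$ be the tangent bundle of $C$. For integers $m_i\geq0$ put $T^m=T^{m_1}\boxtimes\dots\boxtimes T^{m_n}$. We show by induction on $n$ that every section of $T^m$ over $\Conf_n$ extends to $C^n$. The case $m=0$ is the lemma, and for $n=1$ there is nothing to prove.

Suppose a section has a pole of order $e\geq1$ along $\Delta_{ij}\cong C^{n-1}$. The normal bundle of $\Delta_{ij}$ is $T$, pulled back from the common coordinate. So the leading term of the pole is a nonzero section of some $T^{m'}$ over $\Conf_{n-1}$, where one entry of $m'$ is $m_i+m_j+e>0$. By induction it extends to $C^{n-1}$. This is impossible because $\deg T<0$.
\end{proof}

\begin{theorem}\label{T:criterion}
Let $\delta$ be a derivation of $k$, and suppose that $C$ has simple Jacobian. Let $\eta$ be a global KS-form whose image $\omega\in H^0(C,\Omega^1)$ is nonzero. Let $c$ be a constant transcendental over $k$. Then the equation $\eta(x)=c$ is strictly disintegrated over $k(c)$.
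\end{theorem}

\begin{proof}
Suppose not, and let $x=(x_1,\dots,x_n)$ be a shortest tuple of distinct solutions dependent over $k(c)$. The locus of $(x,c)$ over $k$ is then a prime divisor $V\subset C^n\times\mathbb A^1$. Since $\Pic(C^n\times\mathbb A^1)=\Pic(C^n)$, it is the divisor of a section
\[
s=s_0+s_1\lambda+\dots+s_d\lambda^d,\qquad s_j\in H^0(C^n,\mathcal L),\quad s_d\neq0 .
\]
Here $\lambda$ is the coordinate on $\mathbb A^1$ and $\mathcal L$ is a line bundle on $C^n$.

It suffices to show that every component $W$ of the divisor of $s_d$ is a diagonal. Indeed, Lemma~\ref{L:rigid} then gives $s_j/s_d\in k$ for all $j$, so $s=p(\lambda)s_d$ with $0\neq p\in k[\lambda]$. As $p(c)\neq0$, we get $s_d(x)=0$. Thus $x$ lies on a diagonal, a contradiction.

Choose an affine open set $U\subset C^n$ which meets $W$, trivializes $\mathcal L$, and lies in a product of coordinate charts. On the $i$th chart write $\eta=u_i\,d^\tau z_i+b_i$, and put $u=u_1\cdots u_n$. Define derivations $\partial_0,\partial_1$ of $\OO(U)$ by
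\[
\partial_0|_k=u\delta,\quad \partial_0z_i=-b_i\,u/u_i,\qquad\qquad
\partial_1|_k=0,\quad \partial_1z_i=u/u_i ,
\]
and let them kill $\lambda$. They take values in $\OO(U)$ because $\eta$ is regular.

Since $s_d$ is not a unit of $\OO(U)$, the divisor $V$ meets $U\times\mathbb A^1$, and so $x\in U$. The equations $\eta(x_i)=c$ give
\[
u(x)\,\delta(h(x))=(\partial_0h+c\,\partial_1h)(x)
\]
for $h=z_i$, and hence for all $h\in\OO(U)$. Differentiating $s(x,c)=0$ therefore shows that $(\partial_0+\lambda\partial_1)s$ vanishes on $V$. Thus
\[
(\partial_0+\lambda\partial_1)s=(\kappa_0+\kappa_1\lambda)\,s\qquad\text{for some }\kappa_0,\kappa_1\in\OO(U).
\]
The coefficient of $\lambda^{d+1}$ gives $\partial_1s_d=\kappa_1s_d$. In the local ring at $W$, write $s_d$ as a unit times $w^m$, with $w$ a uniformizer and $m\geq1$. Then $m\,\partial_1w/w$ is regular, so $\partial_1$ preserves the maximal ideal $(w)$.

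This excludes $W=\{x_i=P\}$, because there $\partial_1(z_i-z_i(P))=u/u_i$ is a unit. So $W$ dominates each factor, $u$ is a unit at $W$, and $\partial_1/u$ induces a $k$-linear derivation $\partial$ of $k(W)$. The coordinates $y_1,\dots,y_n$ of the generic point of $W$ are dependent over $k$ and satisfy $(y_i^*\omega)(\partial)=1$. By Proposition~\ref{P:autonomous}, two of them coincide. Hence $W$ is a diagonal.
\end{proof}

The remaining properties follow formally.

\begin{cor}\label{C:formal}
In the situation of Theorem~\ref{T:criterion}, put $\xi=\eta-c$. Let $L\supset k(c)$ be any algebraically closed differential field.
\begin{enumerate}
\item Distinct points of $(C,\xi)^\sharp$ outside $C(L)$ are independent over $L$.
\item The class $[\xi]$ is new over $L$.
\item The set $(C,\xi)^\sharp$ is strongly minimal.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $x$ be a tuple of $n$ such points. Its locus $V$ over $L$, of dimension $d$, is defined over an extension of $k(c)$ of finite transcendence degree $e$. The field $L(x)$ is closed under $\delta$. The fraction field of its $N$th tensor power over $L$ contains $nN$ distinct solutions, which together form a point of $V^N$. Theorem~\ref{T:criterion} gives $nN\leq e+dN$ for all $N$, so $d=n$.

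(2) Suppose that a nonzero multiple of $\xi$ is a pullback along $\varphi\colon C\to C'$, with $\deg\varphi\geq2$. Let $x$ be a solution generic over $L$. Every point of $\varphi^{-1}(\varphi(x))$ is then a generic solution, and two such points contradict (1).

(3) Exactly one derivation of $L(C)$ extends $\delta$ and makes the generic point a solution. By quantifier elimination, $(C,\xi)^\sharp$ has exactly one nonalgebraic type over every $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\,(1)]
Since $\rk\theta<g$, some nonzero regular $1$-form lifts to a global KS-form $\eta$. Write $K=\CC(t_1,\dots,t_m)^{\alg}$ with the $t_i$ algebraically independent. Choose a finitely generated field $k_0\subset\CC$ such that $C$, $\eta$ and the $\delta t_i$ are defined over $k_0(t_1,\dots,t_m)^{\alg}$.

Let $c\in\CC$ be any number transcendental over $k_0$. Extend it to a transcendence basis $\{c\}\sqcup B$ of $\CC/k_0$, and put $k=k_0(B,t_1,\dots,t_m)^{\alg}$. Then $k$ is closed under $\delta$, the constant $c$ is transcendental over $k$, and $K=k(c)^{\alg}$. Theorem~\ref{T:criterion} and Corollary~\ref{C:formal} apply to $\xi=\eta-c$.
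\end{proof}

\section{Global new forms on nonisotrivial curves}\label{S:examples}

Propositions~\ref{P:hyper} and~\ref{P:picard} prove Theorem~\ref{T:main}\,(2).

\subsection{Hyperelliptic curves}

\begin{proposition}\label{P:hyper}
Let $k$ be an algebraically closed differential field containing $t$ with $\delta t=1$. Let $f$ be a squarefree polynomial of degree $2g\geq4$ with constant coefficients. The genus $g$ curve
\[
C\colon\quad y^2=(x-t)f(x)
\]
has Kodaira-Spencer rank one, and so is nonisotrivial. The space $F$ has no nonzero $\nabla$-stable subspace, and the Jacobian is simple.
\end{proposition}

\begin{proof}
The elements of $F$ are the forms $p(x)\,dx/y$ with $\deg p<g$. Writing $p^\delta$ for the result of differentiating the coefficients of $p$, we have
\[
\nabla\Bigl(p\,\frac{dx}{y}\Bigr)=\Bigl(p^\delta+\frac{p}{2(x-t)}\Bigr)\frac{dx}{y}.
\]
If $p(t)=0$, the right side is regular. If $p(t)\neq0$, it has a double pole at $(t,0)$ and no other pole. Its class is then outside $F$, since no function on $C$ has a single simple pole. Thus $\ker\theta$ is the hyperplane $p(t)=0$, and $\rk\theta=1$.

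If $p$ vanishes to order $m\geq1$ at $x=t$, then the polynomial on the right vanishes to order exactly $m-1$, because $\frac12-m\neq0$. So repeated application of $\nabla$ moves every nonzero element of $F$ out of $F$. This proves the second claim.

Suppose the Jacobian is isogenous to $A_1\times A_2$. By \S\ref{S:GM}, the rank one map $\theta$ is the direct sum of two maps $F_i\to H_i/F_i$. One of them is zero. The corresponding $F_i$ is $\nabla$-stable, so $F_i=0$ and $A_i=0$.
\end{proof}

On this curve we can take $\eta=(x-t)\,d^\tau x/y$. Its regularity needs checking only at the branch points.
\begin{itemize}
\item At $(t,0)$ the function $(x-t)/y=y/f(x)$ is regular.
\item At a root $e$ of $f$, the form $d^\tau x=d^\tau(x-e)$ vanishes, since $x-e$ has a double zero.
\item At infinity $d^\tau x$ has a pole of order at most $3$, and $(x-t)/y$ has a zero of order $2g-1\geq3$.
\end{itemize}
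If $f\in\QQ[x]$, we may take $k_0=\QQ$ in the proof of Theorem~\ref{T:main}\,(1). A nonconstant solution $x$ of \eqref{E:example} gives the solution $(x,(x-t)x'/c)$ of $\eta=c$. This proves the assertion made about \eqref{E:example}.

\begin{remark}
The constant cannot be dropped. The form $\eta$ is global and the Jacobian is simple, yet $\eta$ is a multiple of the form $d^\tau x$ on $\mathbb P^1$, and $\eta=0$ is generically the equation $x'=0$. Simplicity of the Jacobian makes a form new, as observed in \cite[\S6.2]{DF}, but it need not make its class new, which is the hypothesis of \cite[Theorem 5.2]{DF}. Subtracting $c$ supplies this step.
\end{remark}

\subsection{Picard curves}

\begin{proposition}\label{P:picard}
Let $C$ be the curve $y^3=x^4+a_2x^2+a_1x+a_0$ over $\CC(a_0,a_1,a_2)^{\alg}$, and let $\delta$ be a $\CC$-linear derivation with nonzero Kodaira-Spencer class. Then $1\leq\rk\theta\leq2$, and the Jacobian of $C$ is simple.
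\end{proposition}

\begin{proof}
The map $\theta$ commutes with the automorphism $y\mapsto\zeta_3y$. The two eigenspaces have dimensions $2,1$ in $H^0(\Omega^1)$, and hence $1,2$ in its dual $H^1(\OO)$. So $\rk\theta\leq2$. On a plane quartic, products of regular $1$-forms span the regular quadratic differentials, so $\theta\neq0$ by Serre duality.

Endomorphisms specialize injectively, so it suffices to find one fiber with simple Jacobian. On $y^3=x^4-x$, the automorphism $(x,y)\mapsto(\zeta_9^3x,\zeta_9y)$ acts on $dx/y^2$, $dx/y$, $x\,dx/y^2$ by $\zeta_9,\zeta_9^2,\zeta_9^4$. The CM type $\{1,2,4\}$ is not induced from $\QQ(\zeta_3)$, so it is primitive. An abelian variety of primitive CM type is simple \cite[\S8.2]{Sh}.
\end{proof}

\section{Jacobians and Manin kernels}\label{S:complements}

\subsection{Forms on a curve and on its Jacobian}
The following is \cite[Theorem 6.1]{DF}. The proof is theirs with the derived categories removed.

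\begin{proposition}
An Abel-Jacobi map $j\colon C\to J$ induces an isomorphism $H^0(J,\Omega^\tau_J)\cong H^0(C,\Omega^\tau_C)$.
\end{proposition}

\begin{proof}
The rule $j^*d^\tau h=d^\tau(h\circ j)$ maps the sequence \eqref{E:sequence} for $J$ to the one for $C$. It therefore gives a map between the exact sequences
\[
0\to H^0(\OO)\to H^0(\Omega^\tau)\to H^0(\Omega^1)\to H^1(\OO).
\]
This map is bijective on $H^0(\OO)$, $H^0(\Omega^1)$ and $H^1(\OO)$. Apply the five lemma.
\end{proof}

\subsection{Manin kernels of intermediate dimension}
Let $\tilde J$ be the universal vectorial extension of $J$, and let $U_J$ be the largest $D$-subgroup of its vector part. The Manin kernel $J^\sharp$ is isomorphic to $(\tilde J/U_J)^\partial$, and the connection on the Lie algebra of $\tilde J$ is dual to $\nabla$; see \cite[\S3 and Appendix]{BP1} and \cite[\S2.4]{BP2}. The polarization identifies $U_J$ with the largest $\nabla$-stable subspace $N$ of $F$. So the absolute dimension of $J^\sharp$ is
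\[
a(J^\sharp)=2g-\dim N .
\]
Since $N\subset\ker\theta$, this is at least $g+\rk\theta$. Equality is stated in \cite[\S6.3]{DF} and used there to obtain simple abelian varieties with $g<a<2g$ for odd $g$. Equality can fail, however: in Proposition~\ref{P:hyper} we have $\rk\theta=1$ and $N=0$.

We therefore give a direct construction, which works for all $g\geq2$. The derivation is a period preserving flow of the kind studied in \cite{GS}. A nonconstructive result on the possible dimensions, joint with Scanlon, is announced in \cite[\S1.1]{DF}.

\begin{proposition}
Let $g\geq2$. Give $\CC(t_1,\dots,t_{2g+1},b)^{\alg}$ the $\CC$-linear derivation with $\delta t_i=1/(t_i-b)$ and $\delta b=\frac12\sum_i\delta t_i$. The Jacobian $J$ of $y^2=\prod_i(x-t_i)$ is simple, and $g<a(J^\sharp)<2g$.
\end{proposition}

\begin{proof}
Simplicity does not involve the derivation, so it follows from Proposition~\ref{P:hyper} applied with $\partial/\partial t_1$. Next,
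\[
\nabla\frac{(x-b)\,dx}{y}=\Bigl(-\delta b+\frac12\sum_i\frac{(x-b)\,\delta t_i}{x-t_i}\Bigr)\frac{dx}{y}
=\frac12\sum_i\frac{1}{x-t_i}\,\frac{dx}{y}=-d\Bigl(\frac1y\Bigr),
\]
so $N\neq0$.

If $N=F$, then $\nabla(dx/y)=\frac12\sum_i\delta t_i\,dx/((x-t_i)y)$ differs from a regular form by some $dh$. We may take $h$ odd in $y$. Its poles are simple and lie at the points $(t_i,0)$, so $h=q(x)/y$ with $\deg q\leq g$. Comparing polar parts gives $q(t_i)=-\delta t_i$. Then $(x-b)q(x)+1$ is a nonzero polynomial of degree at most $g+1$ with $2g+1$ roots, which is impossible.
\end{proof}

\appendix
\section{The autonomous case}\label{S:autonomous}

\begin{proposition}\label{P:autonomous}
Let $k$ be algebraically closed, let $C/k$ be a curve of genus $g\geq2$ with simple Jacobian $J$, and let $0\neq\omega\in H^0(C,\Omega^1)$. Let $L\supset k$ be a field with a $k$-linear derivation $\partial$. Any distinct points $y_1,\dots,y_n\in C(L)$ with $(y_i^*\omega)(\partial)=1$ are independent over $k$.
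\end{proposition}

\begin{proof}
We may assume that $L$ is algebraically closed. We may also enlarge $k$ to the field of constants of $L$, since $J$ stays simple under extension of algebraically closed fields. Let $v$ be the $k$-linear derivation of $k(C)$ with $\omega(v)=1$. No $y_i$ lies in $C(k)$, so each $y_i$ identifies $(k(C),v)$ with $(k(y_i),\partial)$. We first observe:
\begin{equation}\label{E:primitive}
\text{the only $v$-stable field $E$ with $k\subsetneq E\subseteq k(C)$ is $k(C)$.}
\end{equation}
Indeed, write $E=k(C')$. For $h\in E\setminus k$ we have $\omega=dh/v(h)$, so $\omega$ is the pullback of a form on $C'$. That form is regular because $\omega$ is. So $C'$ has positive genus, and it has genus $g$ because $J$ is simple. By Riemann-Hurwitz, $C\to C'$ has degree one.

Now suppose that $y_1,\dots,y_n$ are dependent, with $n$ minimal. Then $n\geq2$. Put $M=k(y_1,\dots,y_n)$ and $\omega_i=y_i^*\omega\in\Omega_{M/k}$. Any $n-1$ of the $\omega_i$ form a basis of $\Omega_{M/k}$. So there is a unique relation
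\begin{equation}\label{E:relation}
a_1\omega_1+\dots+a_n\omega_n=0,\qquad a_i\in M,\quad a_1=1,
\end{equation}
and all the $a_i$ are nonzero. Each $\omega_i$ is closed and has $\omega_i(\partial)=1$, so by Cartan's formula the Lie derivative along $\partial$ kills it. Hence $\sum_i(\partial a_i)\omega_i=0$. Since $\partial a_1=0$, every $\partial a_i$ is zero, and so $a_i\in k$.

Let $W\subset C^n\subset J^n$ be the locus of $(y_1,\dots,y_n)$, and let $A$ be the abelian subvariety generated by $W-W$. An invariant $1$-form on $J^n$ pulls back to zero on $W$ if and only if it does so on $A$. This holds because $W$ lies in a translate of $A$, and the alternating sum $W^{2r}\to A$ is dominant for large $r$. Therefore the space
\[
R=\Bigl\{(\beta_i)\in H^0(C,\Omega^1)^n:\ \sum_i y_i^*\beta_i=0\Bigr\}
\]
has dimension $\dim(J^n/A)$, which is a multiple of $g$ since $J$ is simple. It contains $(a_i\omega)_i$, so $\dim R\geq2$.

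Choose $(\beta_i)\in R$ which is not a $k$-multiple of $(a_i\omega)$, and write $\beta_i=h_ia_i\omega$ with $h_i\in k(C)$. By the uniqueness of \eqref{E:relation}, we have $h_1(y_1)=\dots=h_n(y_n)$, and this common value is not in $k$. So the $\partial$-stable field $k(y_1)\cap k(y_2)$ is larger than $k$, and \eqref{E:primitive} gives $k(y_1)=k(y_2)$.

Thus $y_2=\sigma(y_1)$ for an automorphism $\sigma$ of $C$ which commutes with $v$. As $\sigma$ has finite order, its fixed field is larger than $k$, and it is $v$-stable. By \eqref{E:primitive}, $\sigma$ is the identity. So $y_1=y_2$, a contradiction.
\end{proof}

\begin{thebibliography}{NPT}

\bibitem[Ax]{Ax} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. \textbf{93} (1971), 252--268.

\bibitem[BP1]{BP1} D.~Bertrand and A.~Pillay, \emph{A Lindemann-Weierstrass theorem for semi-abelian varieties over function fields}, J. Amer. Math. Soc. \textbf{23} (2010), 491--533.

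\bibitem[BP2]{BP2} D.~Bertrand and A.~Pillay, \emph{Galois theory, functional Lindemann-Weierstrass, and Manin maps}, Pacific J. Math. \textbf{281} (2016), 51--82.

\bibitem[Bu]{Bu} A.~Buium, \emph{Geometry of differential polynomial functions, II: algebraic curves}, Amer. J. Math. \textbf{116} (1994), 785--818.

\bibitem[DF]{DF} T.~Dupuy and J.~Freitag, \emph{Order one differential equations on nonisotrivial algebraic curves}, arXiv:2309.02327.

\bibitem[FM]{FM} J.~Freitag and R.~Moosa, \emph{Finiteness theorems on hypersurfaces in partial differential-algebraic geometry}, Adv. Math. \textbf{314} (2017), 726--755.

\bibitem[GS]{GS} P.~G. Grinevich and M.~U. Schmidt, \emph{Period preserving nonisospectral flows and the moduli space of periodic solutions of soliton equations}, Phys. D \textbf{87} (1995), 73--98.

\bibitem[HI]{HI} E.~Hrushovski and M.~Itai, \emph{On model complete differential fields}, Trans. Amer. Math. Soc. \textbf{355} (2003), 4267--4296.

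\bibitem[Ja]{Ja} R.~Jaoui, \emph{Corps diff\'erentiels et flots g\'eod\'esiques I: Orthogonalit\'e aux constantes pour les \'equations diff\'erentielles autonomes}, arXiv:1612.06222.

\bibitem[Ka]{Ka} N.~Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. \textbf{18} (1972), 1--118.

\bibitem[KS]{KS} N.~Katz and P.~Sarnak, \emph{Random matrices, Frobenius eigenvalues, and monodromy}, Amer. Math. Soc., 1999.

\bibitem[Ma]{Ma} Yu.~I. Manin, \emph{Rational points of algebraic curves over function fields}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{27} (1963), 1395--1440.

\bibitem[NPT]{NPT} M.~P. Noordman, M.~van der Put and J.~Top, \emph{Autonomous first order differential equations}, arXiv:1904.08152.

\bibitem[Rl]{Rl} M.~Rosenlicht, \emph{The nonminimality of the differential closure}, Pacific J. Math. \textbf{52} (1974), 529--537.

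\bibitem[Ro]{Ro} E.~Rosen, \emph{Order 1 strongly minimal sets in differentially closed fields}, preprint, 2007.

\bibitem[Sh]{Sh} G.~Shimura, \emph{Abelian varieties with complex multiplication and modular functions}, Princeton Univ. Press, 1998.

\end{thebibliography}

\end{document}
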